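\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{Thm:main}}
\newtheorem*{thmquantum}{Theorem \ref{Thm:quantum}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\BMA}{\mathbb{A}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Triply regular graphs of Latin square type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a primitive triply regular graph which is not a Smith graph is, up to complementation, either a grid or a graph with the parameters of a binary affine polar graph. This determines the parameters in the Latin square and negative Latin square cases, which were left open by Cameron, Goethals and Seidel in 1978. The proof starts from the principle, used by Chan and Martin to construct quantum isomorphisms, that Delta-Wye transformations express every planar count in such a graph in terms of its parameters. We apply it to counts that are also dimensions of vector spaces. Their non-negativity confines the parameters to a discrete series, and their integrality removes the remaining unwanted cases. It follows that every primitive triply regular graph, other than a Smith graph, is quantum isomorphic to a $3$-homogeneous graph.
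\end{abstract}

\noindent {\bf 2020 MSC Subject Codes:} 05E30, 05C50, 20G42, 46L37.

\section{Introduction}
\label{Sec:intro}

A recurring question in algebraic combinatorics is how far regularity can go without symmetry. A graph is \emph{$3$-homogeneous} if every isomorphism between induced subgraphs on at most three vertices extends to an automorphism. These graphs were determined by Cameron and Macpherson \cite{CamMac} using the classification of finite simple groups. The combinatorial counterpart is \emph{triple regularity}, also called $3$-isoregularity: the number of common neighbours of a set of at most three vertices depends only on the subgraph it induces. A triply regular graph is strongly regular, and so are its \emph{subconstituents}, the graphs induced on the neighbours and on the non-neighbours of a vertex.

The basic structure theorem dates from 1978. A strongly regular graph is \emph{primitive} if it and its complement are connected. We call it a \emph{Smith graph} if, in addition, one of its Krein parameters $q_{11}^1$, $q_{22}^2$ is zero. (So, for us, this class contains the pentagon and is closed under complementation.) We say that a strongly regular graph has \emph{Latin type} if
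\begin{equation}
\label{Eqn:Latin}
(v,k,\lambda,\mu)=\bigl(n^2,\ g(n-1),\ n+g^2-3g,\ g(g-1)\bigr)
\end{equation}
for integers $n$ and $g$. These are the Latin square parameters $L_g(n)$ when $n,g>0$, and the negative Latin square parameters $NL_{|g|}(|n|)$ when $n,g<0$.

\begin{theorem}[Cameron, Goethals and Seidel \cite{CGS}]
\label{Thm:CGS}
A primitive triply regular graph is a Smith graph or has Latin type.
\end{theorem}

The theorem does not say which pairs $(n,g)$ occur. The $n\times n$ grid $K_n\square K_n$ realizes $L_2(n)$. A non-degenerate quadratic form $Q$ on $\mathbb{F}_2^{2d}$, $d\ge2$, gives a graph in which $a$ and $b$ are adjacent when $Q(a+b)=1$. This graph, the complement of the \emph{affine polar graph} $VO^{\pm}(2d,2)$, is $3$-homogeneous by Witt's theorem and realizes $L_t(2t)$ or $NL_t(2t)$ with $t=2^{d-1}$. Finally, any graph with parameters $NL_r(r^2+3r)$ is a triangle-free Smith graph and is triply regular. The cases $r=1$ and $r=2$ are the Clebsch and Higman--Sims graphs.

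A conjecture going back to \cite{CGS} (see also \cite{BVM}) is that, apart from grids and Smith graphs, only $L_t(2t)$, $NL_t(2t)$ and their complements occur. The spectra of the subconstituents do not decide this: they allow $L_{10}(26)$ and $L_9(30)$, for instance. Nor do they force $t$ to be a power of two, since they allow $L_{10}(20)$. Our main result settles both points for triply regular graphs.

\begin{thmmain}
Let $\Gamma$ be a primitive triply regular graph of Latin type. Then $\Gamma$ or its complement has parameters
\begin{itemize}
\item[(i)] $L_2(n)$ with $n\ge 3$, or
\item[(ii)] $L_t(2t)$ or $NL_t(2t)$, where $t\ge2$ is a power of two, or
\item[(iii)] $NL_r(r^2+3r)$ with $r\ge 1$.
\end{itemize}
\end{thmmain}

Every parameter set in (i) and (ii) occurs, and the graphs in (iii) are Smith graphs. So the list is exact outside the Smith case. We prove nothing about the existence of Smith graphs. We also stress that \cite{CGS} works with the subconstituents at a single vertex, whereas our proof needs them at every vertex.

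The same graphs arise in knot theory. Jaeger \cite{jaegerSRG} showed that the formally self-dual triply regular graphs, which are the pentagon and those of Latin type in the primitive case, are the ones that give spin models for the Kauffman polynomial. Edge \cite{Edge} described the spin models for Yang--Baxter planar algebras in terms of triply regular graphs, and Schmidt and Yamashita \cite{SY} identified the quantum automorphism groups of the binary affine polar graphs up to monoidal equivalence. These results do not determine the parameters that occur.

Our starting point is the work of Chan and Martin \cite{CM}. Building on Jaeger \cite{jaeger}, they use series-parallel reductions and Delta-Wye transformations to show that a weighted count of homomorphisms from a planar graph into an exactly triply regular association scheme depends only on the parameters of the scheme. They apply this to compare graphs that are known to exist. We apply it to a graph whose existence is in question. If a linear combination of planar counts is the rank of a projection, then the value predicted by the parameters has to be a non-negative integer.

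Section~\ref{Sec:srg} establishes the Delta-Wye identity that we need, and Section~\ref{Sec:counting} uses it to compute the ranks of an infinite sequence of projections. Several ingredients are classical in another language. The operators are those of Jones \cite{jones}, and the identity is a special case of the Baxterized Yang--Baxter equation for the Birman--Murakami--Wenzl algebra \cite{jonesBax}. The projections are the symmetrizers and antisymmetrizers of that algebra \cite{HS}. Their traces, and the restriction imposed by positivity, are due to Wenzl \cite{Wenzl}; see also Liu \cite{Liu}. We derive what we need directly from the graph. The new ingredients are two integrality conditions, one with a single vertex held fixed and one with two, together with the arithmetic in Section~\ref{Sec:Latin} showing that these suffice. Combining the outcome with the theorem of Chan and Martin gives a classification of the graphs themselves.

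\begin{thmquantum}
Let $\Gamma$ be a primitive triply regular graph that is not a Smith graph. Then $\Gamma$ or its complement is a grid or is quantum isomorphic to $VO^{\pm}(2d,2)$ for some $d\ge 2$.
\end{thmquantum}

Section~\ref{Sec:problems} collects the questions that remain.

\section{Strongly regular graphs and scaffolds}
\label{Sec:srg}

Throughout Sections~\ref{Sec:srg} and~\ref{Sec:counting}, $\Gamma$ is a primitive triply regular graph with vertex set $X$ and parameters (\ref{Eqn:Latin}). General background can be found in \cite{BVM}.

\subsection{Definitions and notation}
\label{Subsec:notation}

For $a\in X$, let $\Gamma_0(a)=\{a\}$, let $\Gamma_1(a)$ be the set of neighbours of $a$, and let $\Gamma_2(a)$ consist of the remaining vertices. By inclusion-exclusion, triple regularity says that each number $|\Gamma_h(a)\cap\Gamma_i(b)\cap\Gamma_j(b')|$ depends only on $h,i,j$ and the relations among $a,b,b'$. The \emph{restricted eigenvalues} of a regular graph are the eigenvalues of its adjacency matrix on the vectors with sum zero. The adjacency matrix $C$ of a subconstituent has $C^2$ in the span of $I$, $C$ and the all ones matrix $J$. Hence a subconstituent has at most two distinct restricted eigenvalues.

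It is convenient to put
$$ x=g-1,\qquad y=n-g,\qquad m=n-2,\qquad w=\frac{xy}{m},\qquad c=\frac{w}{n}. $$
Then $n=x+y+1$, and complementation interchanges $x$ and $y$. With $\ell=v-1-k$, we have
$$ k=(x+1)(n-1),\qquad \ell=(y+1)(n-1),\qquad \lambda=x^2+y-1,\qquad \mu=x(x+1). $$
Since $k,\ell>0$ and $\Gamma$ is primitive, either $x,y\ge1$ or $x,y\le-2$. In particular $m\neq0$ and $c>0$. The restricted eigenvalues of $\Gamma$ are $\theta=y$, with multiplicity $k$, and $\tau=-x-1$, with multiplicity $\ell$. Note that $\theta-\tau=n$.

Let $A_0=I$, let $A_1$ be the adjacency matrix, and let $A_2=J-I-A_1$. These span the Bose--Mesner algebra $\BMA$. A second basis consists of $E_0=J/v$ and the orthogonal projections $E_1$ and $E_2$ onto the eigenspaces for $\theta$ and $\tau$. The two bases are related by
\begin{equation}
\label{Eqn:P}
A_i=\sum_j P_{ji}E_j,\qquad vE_i=\sum_j P_{ji}A_j,\qquad
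P=\begin{bmatrix}1&k&\ell\\ 1&y&-y-1\\ 1&-x-1&x\end{bmatrix}.
\end{equation}
The same matrix occurs in both formulas because $P^2=vI$; the scheme is \emph{formally self-dual}.

For $\rho=(\rho_0,\rho_1,\rho_2)\in\re^3$, put $M(\rho)=\sum_i\rho_iE_i$, and let $D_a(\rho)$ be the diagonal matrix with entry $\rho_i$ on $\Gamma_i(a)$. We abbreviate
$$ E=E_1=M(0,1,0)\qquad\text{and}\qquad D_a=D_a(0,1,0). $$

\subsection{Subconstituents}
\label{Subsec:sub}

The arguments in this subsection follow \cite{CGS}. We first dispose of the case $k=\ell$.

\begin{lemma}
\label{Lem:conference}
If $x=y$, then $\Gamma$ has parameters $L_2(3)$.
\end{lemma}

\begin{proof}
Here $k=2\mu$ and $\lambda=\mu-1$. Replacing $x$ by $-1-x$ does not change the parameters, so assume $x\ge1$. The graph on $\Gamma_1(a)$ is strongly regular, with parameters $(2\mu,\mu-1,\lambda_1,\mu_1)$ say, and
$$ (\mu-1)(\mu-2-\lambda_1)=\mu\mu_1 . $$
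So $\mu$ divides $\mu-2-\lambda_1$. This number lies in $[0,\mu)$, and therefore $\mu_1=0$. The subconstituent is then disconnected, so its valency $\lambda$ is a restricted eigenvalue. Interlacing gives $x^2+x-1=\lambda\le\theta=x$, whence $x=1$.
\end{proof}

\emph{From now until the end of Section~\ref{Sec:counting}, we assume $x\ne y$.} For $a\in X$, let $W_a\subseteq\re^X$ be the span of the characteristic vectors of the three sets $\Gamma_i(a)$, and let $U_a=W_a^\perp$. Both spaces are invariant under all $M(\rho)$ and $D_a(\rho)$. On $U_a$ we have $A_1=\tau I+nE$.

\begin{lemma}
\label{Lem:local}
The space $U_a$ is an orthogonal direct sum of subspaces invariant under $E$ and $D_a$, each of which is either
\begin{itemize}
\item a line on which $E=D_a$, or
\item a plane on which $ED_aE=cE$ and $D_aED_a=cD_a$.
\end{itemize}
The restricted eigenvalues of the graph on $\Gamma_1(a)$ lie in $\{\theta,\tau+w\}$. Moreover,
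\begin{equation}
\label{Eqn:old}
w\in\ints\qquad\text{and}\qquad \frac{m(wm+n)}{n-w}\in\ints .
\end{equation}
\end{lemma}

\begin{proof}
Like any pair of orthogonal projections, $E$ and $D_a$ decompose $U_a$ into invariant lines and planes. On a plane both have rank one, and $ED_aE=sE$ and $D_aED_a=sD_a$ for some $0<s<1$. Let $n_{ij}$ be the number of lines on which $E=i$ and $D_a=j$. The restricted eigenvalues of the graph on $\Gamma_1(a)$ are $\theta$ ($n_{11}$ times), $\tau$ ($n_{01}$ times), and $\tau+ns$ for each plane. Those of the graph on $\Gamma_2(a)$ are $\theta$ ($n_{10}$ times), $\tau$ ($n_{00}$ times), and $\theta-ns$ for each plane.

The $k-1$ restricted eigenvalues $\xi$ of the graph on $\Gamma_1(a)$ satisfy $\sum\xi=-\lambda$ and $\sum\xi^2=k\lambda-\lambda^2$. Hence
\begin{equation}
\label{Eqn:moments}
\sum(\theta-\xi)=m(x+1)(y+1),\qquad \sum(\theta-\xi)(\xi-\tau)=xy(x+1)(y+1).
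\end{equation}
The second sum is non-zero, so there is at least one plane.

Both projections have rank $k-1$ on $U_a$. Therefore $n_{10}=n_{01}$, and $n_{11}-n_{00}=k-\ell\ne0$. If $n_{11}>0$, then $\theta$ and the eigenvalue from one plane exhaust the restricted eigenvalues of the first subconstituent. If $n_{00}>0$, the same is true of $\tau$ and the second subconstituent. In either case $n_{10}=n_{01}=0$ and all planes have the same value of $s$.

Dividing the two sums in (\ref{Eqn:moments}) now gives $ns=w$, that is, $s=c$. The eigenvalue $\tau+w$ is rational, so it is an integer. By the first sum, its multiplicity is $m(x+1)(y+1)/(n-w)$, and $(x+1)(y+1)=wm+n$.
\end{proof}

\subsection{A Delta-Wye identity}
\label{Subsec:DY}

Take a graph whose edges are weighted by matrices in $\BMA$ and some of whose nodes are designated as roots. Map the nodes to $X$, multiply the matrix entries selected by the edges, and sum over the images of the non-root nodes. The resulting function of the roots is a \emph{scaffold} \cite{CM}. For example, the $(b,b')$ entry of $M(\rho)D_a(\rho')M(\rho'')$ is a Wye with roots $a,b,b'$, and the $(b,b')$ entry of $D_a(\rho)M(\rho')D_a(\rho'')$ is a Delta. We need a family of Wyes whose expansions into Deltas carry only $A_1$ on one side, and the dual family of Deltas.

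For real $u$ with $m\neq(y-1)u$, define
$$ \rho(u)=\left(\frac{(1-u)(m-xu)}{m-(y-1)u},\ 1,\ 1-u\right). $$
In particular $\rho(1)=(0,1,0)$. Clearing the denominator and comparing coefficients of $u$ gives
\begin{equation}
\label{Eqn:sigma}
\sigma(u):=\rho_0(u)+k\rho_1(u)+\ell\rho_2(u)=\frac{(n-yu)\bigl(mn-(y(n-1)-1)u\bigr)}{m-(y-1)u}.
\end{equation}

\begin{lemma}
\label{Lem:DY}
Suppose that $u'(1-cu)=1$ and that $\rho=\rho(u)$ and $\rho'=\rho(u')$ are defined. Then, for every $a\in X$,
$$ (I-D_a)\,M(\rho)\,D_a(\rho')\,E=0\qquad\text{and}\qquad (I-E)\,D_a(\rho)\,M(\rho')\,D_a=0 . $$
\end{lemma}

\begin{proof}
On $U_a$ we have $M(\rho)=(1-u)I+uE$ and $D_a(\rho')=(1-u')I+u'D_a$. Both identities are clear on the lines of Lemma~\ref{Lem:local}. If $\phi$ lies in one of the planes and $E\phi=\phi$, then
$$ M(\rho)D_a(\rho')\phi=(1-u'+cuu')\phi+u'(1-u)D_a\phi=u'(1-u)D_a\phi . $$
This proves the first identity on $U_a$. The second follows by interchanging $E$ and $D_a$.

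Identify $W_a$ with $\BMA$ by sending a matrix to its column $a$. Then $M(\rho)$ is diagonal in the basis $(E_i)$ and $D_a(\rho)$ is diagonal in the basis $(A_i)$. By (\ref{Eqn:P}), each of the two identities on $W_a$ says that
$$ \mathrm{diag}(\rho)\,P\,\mathrm{diag}(\rho')\,\pi\ \text{ is a multiple of }\ \pi=(k,\,y,\,-x-1)^\top . $$
The entries of $P\,\mathrm{diag}(\rho')\,\pi$ are $S_i\pi_i$, where
$$ S_0=\rho_0'+y-(y+1)\rho_2',\qquad S_1=\frac{k\rho_0'+y^2+(x+1)(y+1)\rho_2'}{y},\qquad S_2=y+x\rho_2'-(n-1)\rho_0' . $$
From $1/u'=1-xyu/(mn)$ we get $m-(y-1)u'=u'x(n-yu)/n$. So the number $L=mn(n-yu)/(u'y)$ is non-zero, and
$$ L\rho_0'=-u\bigl(n(y-1)-xyu\bigr),\qquad Ly=(n-yu)(mn-xyu),\qquad L\rho_2'=-xu(n-yu). $$
Substituting these, and using $n=x+y+1$ and $m=x+y-1$, we find
$$ LS_0=n^2\bigl(m-(y-1)u\bigr),\qquad LS_1=n^2(1-u)(m-xu),\qquad LS_2=n^2(m-xu). $$
Thus $\rho_0S_0=\rho_1S_1=\rho_2S_2$, as required.
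\end{proof}

\section{Dimension counting}
\label{Sec:counting}

Since $|x-y|\ge1$, we have $4xy\le(x+y)^2-1=mn$. Hence
$$ z:=\frac1c=\frac nw\ \ge\ 4 . $$
Choose $q\ge1$ with $(q+q^{-1})^2=z$. For real $s$, put
$$ [s]=\frac{q^s-q^{-s}}{q-q^{-1}}\qquad\text{and}\qquad \an{s}=q^s+q^{-s}, $$
where $[s]=s$ if $q=1$. The map $s\mapsto[s]$ is an odd increasing bijection of $\re$, and
\begin{equation}
\label{Eqn:qid}
\begin{gathered}{}
[r]+[s]=\left[\tfrac{r+s}2\right]\an{\tfrac{r-s}2},\qquad [2][s]=[s-1]+[s+1],\\
[r][s+1]-[r+1][s]=[r-s],\qquad [r+1][s+1]-[r][s]=[r+s+1].
\end{gathered}
\end{equation}
The numbers $u_j=[2][j]/[j+1]$ satisfy $u_1=1$ and $u_{j+1}(1-cu_j)=1$.

\subsection{A technical theorem}
\label{Subsec:technical}

Fix a vertex $a_0$ and an integer $h\ge1$, and consider the space of real functions of $(a_1,\ldots,a_h)\in X^h$. Let $\tr$ be the trace on this space divided by its dimension $v^h$. For $\rho\in\re^3$ and $1\le i\le h$, define two self-adjoint operators:
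\begin{itemize}
\item $R_{2i-1}(\rho)$ is multiplication by $\rho_j$, where $j$ is given by $a_i\in\Gamma_j(a_{i-1})$;
\item $R_{2i}(\rho)$ applies the matrix $M(\rho)$ in the variable $a_i$.
\end{itemize}
Operators whose indices differ by at least two commute. When all variables other than $a_i$ are held fixed, $R_{2i-1}(\rho)$ acts as $D_{a_{i-1}}(\rho)$ and $R_{2i+1}(\rho)$ acts as $D_{a_{i+1}}(\rho)$. Put $p_i=R_i(0,1,0)$. For $1\le j\le 2h+1$, let $f_j$ be the orthogonal projection onto the intersection of the images of $p_1,\ldots,p_{j-1}$, so that $f_1=I$.

The trace of a word in these operators is a planar scaffold rooted at $a_0$. Its diagram has $h$ concentric circles around the root, with the even operators as arcs and the odd operators as radial edges. The method of \cite{CM} therefore predicts that $\tr f_j$ is a function of the parameters. We need its value, so we carry out an explicit reduction.

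\begin{theorem}
\label{Thm:trace}
Suppose that $\rho(u_i)$ is defined for all $i\ge1$. Then, for $1\le j\le 2h$,
$$ \tr f_{j+1}=\frac{\sigma(u_j)}{n^2}\,\tr f_j . $$
\end{theorem}

\begin{proof}
Write $R_i=R_i(\rho(u_i))$. Then $R_1=p_1$ and $R_ip_i=p_iR_i=p_i$. Lemma~\ref{Lem:DY} gives
\begin{equation}
\label{Eqn:move}
(I-p_i)R_{i-1}R_i\,p_{i-1}=0\qquad(2\le i\le 2h),
\end{equation}
by its first identity when $i$ is odd and by its second when $i$ is even.

We claim that $G=R_1R_2\cdots R_jf_j$ equals $f_{j+1}$. Clearly $p_1G=G$. Let $2\le i\le j$. We have $f_j=p_{i-1}f_j$, and $p_{i-1}$ commutes with $R_{i+1},\ldots,R_j$, while $p_i$ commutes with $R_1,\ldots,R_{i-2}$. So (\ref{Eqn:move}) yields $(I-p_i)G=0$. It follows that $G=f_{j+1}G$. On the other hand $f_{j+1}R_i=f_{j+1}$ for $i\le j$, so $f_{j+1}G=f_{j+1}$. This proves the claim.

By induction, $f_j$ is a product of operators with indices less than $j$. Multiplying the claim on the left by $f_j$ gives $f_{j+1}=f_jR_jf_j$, and so $\tr f_{j+1}=\tr(f_jR_j)$. It remains to remove one edge.

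\medskip\noindent
\textsf{pendent edge}: $j=2i-1$. Here $f_j$ acts only on the variables $a_1,\ldots,a_{i-1}$. For each value of $a_{i-1}$, the average over $a_i$ of the multiplier defining $R_j$ is $\sigma(u_j)/v$.

\medskip\noindent
\textsf{loop}: $j=2i$. Here $f_j$ is diagonal in the variable $a_i$, so only the diagonal entries of $M(\rho(u_j))$ contribute to the trace. Since $E_0,E_1,E_2$ have ranks $1,k,\ell$, each of these entries is $\sigma(u_j)/v$.

\medskip
In both cases $\tr(f_jR_j)=\sigma(u_j)\,\tr(f_j)/v$.
\end{proof}

\subsection{Positivity and integrality}
\label{Subsec:positivity}

Replacing $\Gamma$ by its complement if necessary, \emph{we now assume $x<y$.} Define the real number $N$ by $[N-1]=n-1$. By (\ref{Eqn:qid}), the numbers $[N-2]/[2]$ and $[N]/[2]$ have sum $n-1=x+y$ and product $mn/z=xy$. Therefore
\begin{equation}
\label{Eqn:N}
x=\frac{[N-2]}{[2]},\qquad y=\frac{[N]}{[2]},\qquad n=1+[N-1]=[N/2]\an{N/2-1}.
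\end{equation}
We have $N>2$ if $n>0$, and $N<-2$ if $n<0$. Write
$$ \qb{s}{j}=\frac{[s][s-1]\cdots[s-j+1]}{[1][2]\cdots[j]}\qquad\text{and}\qquad d_j=\qb{N-1}{j}+\qb{N-1}{j-1}\quad(j\ge1), $$
so that $d_1=n$.

\begin{proposition}
\label{Prop:N}
The numbers $z$ and $N$ are integers, and $N$ is divisible by $4$. For every odd $j\ge1$, the number $d_j/n$ is an integer.
\end{proposition}

\begin{proof}
Let $\bar\sigma$ be the function (\ref{Eqn:sigma}) for the complement, obtained by writing $x$ in place of $y$. From (\ref{Eqn:qid}) and (\ref{Eqn:N}) we have $mn=[N][N-2]$ and
$$ [2]\bigl(y(n-1)-1\bigr)=[N-2][N+1],\qquad [2]\bigl(x(n-1)-1\bigr)=[N][N-3]. $$
Using (\ref{Eqn:qid}) again, the three factors in (\ref{Eqn:sigma}) at $u=u_j$, each multiplied by $[j+1]$, are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & \Gamma & \text{complement}\\ \hline
n-yu & [N/2]\an{N/2-j-1} & [N/2+j]\an{N/2-1}\\
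mn-(y(n-1)-1)u & [N-2][N-j] & [N][N+j-2]\\
m-(y-1)u & [N/2-1]\an{N/2-j} & [N/2+j-1]\an{N/2}
\end{array}
$$
The last row shows that Theorem~\ref{Thm:trace} always applies to $\Gamma$, and that it applies to the complement if $N/2\notin\ints$. In these cases,
\begin{equation}
\label{Eqn:ratios}
\sigma(u_j)=n\,\frac{[N-j]\,\an{N/2-j-1}}{[j+1]\,\an{N/2-j}},\qquad
\bar\sigma(u_j)=n\,\frac{[N+j-2]\,[N/2+j]}{[j+1]\,[N/2+j-1]}.
\end{equation}

Suppose $n>0$ and $N\notin\ints$. Then $\sigma(u_j)$ is positive for $j<N$ and negative for $j=\lceil N\rceil$. Suppose instead that $n<0$ and $N/2\notin\ints$. Then $\bar\sigma(u_j)$ is positive for $j<-N/2$ and negative for $j=\lceil -N/2\rceil$. Either way, Theorem~\ref{Thm:trace} with $h$ large produces a projection of negative trace. Hence $N$ is an integer.

For an integer $s\ge2$, the number $[s]$ is a monic integer polynomial of degree $s-1$ in $[2]$. As $[N-1]\in\ints$ and $|N-1|\ge2$, it follows that $[2]$ is an algebraic integer. So the rational number $z=[2]^2$ is an integer. Now consider the equation
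$$ 1+[N-1]=zw, $$
in which $w\in\ints$ by (\ref{Eqn:old}). If $N$ were odd, then $[2]$ would divide $[N-1]$ and so would be a unit, which is impossible as $z\ge4$. If $N\equiv2\pmod4$, then $[N-1]$ is an integer polynomial in $z$ with constant term $1$, and $z$ would divide $2$. Thus $4$ divides $N$.

Finally, Theorem~\ref{Thm:trace} and (\ref{Eqn:ratios}) give
$$ n^j\,\tr f_j=[N/2]\an{N/2-j}\,\frac{[N-1]\cdots[N-j+1]}{[1]\cdots[j]}=d_j, $$
because $[N/2]\an{N/2-j}=[N-j]+[j]$. For $j=2h+1$, the rank of $f_j$ is $n^{2h}\,\tr f_j=d_j/n$.
\end{proof}

\subsection{Common neighbourhoods}
\label{Subsec:common}

Proposition~\ref{Prop:N} leaves some unwanted parameter sets, as Example~\ref{Ex:900} will show. To remove them we hold two vertices fixed.

\begin{lemma}
\label{Lem:common}
Let $a$ and $b$ be distinct vertices. Every restricted eigenvalue of the graph induced on $\Gamma_1(a)\cap\Gamma_1(b)$ lies in $\{\theta,\ \tau+w,\ \tau+2w\}$.
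\end{lemma}

\begin{proof}
Let $U$ be the space of vectors that sum to zero on each set $\Gamma_i(a)\cap\Gamma_j(b)$. By triple regularity these sets form an equitable partition. So the induced graph in question is regular, and $U$ is invariant under $E$, $D_a$ and $D_b$. As $U\subseteq U_a\cap U_b$, Lemma~\ref{Lem:local} shows that
\begin{equation}
\label{Eqn:Hecke}
(I-E)(D_aE-cI)D_a=0\qquad\text{and}\qquad (I-D_b)(ED_b-cI)E=0\qquad\text{on } U.
\end{equation}

A restricted eigenvalue $\tau+ns$ comes from a non-zero $\phi\in U$ with $D_a\phi=D_b\phi=\phi$ and $D_aD_bE\phi=s\phi$. Assume $s\notin\{c,2c\}$; we must show that $s=1$. Put $\psi=D_aE\phi-c\phi$. The first relation in (\ref{Eqn:Hecke}) gives $E\psi=\psi$. Since $D_b\psi=(s-c)\phi$, the second relation applied to $\psi$ reads
$$ \bigl((s-c)I-cD_a\bigr)(I-D_b)E\phi=0 . $$
The first factor has eigenvalues $s-c$ and $s-2c$, so it is invertible. Hence $D_bE\phi=E\phi$, and by symmetry $D_aE\phi=E\phi$. Thus $E\phi=s\phi$. Now $\psi=(s-c)\phi$ is non-zero and fixed by $E$, so $s=1$.
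\end{proof}

\begin{proposition}
\label{Prop:two}
The integer $n-2w$ divides $2w(w-1)$.
\end{proposition}

\begin{proof}
Put $e=x-w$ and $\eta=\tau+w=-(e+1)$. Then $em=x(x-1)$ and $\lambda=(e+1)m$. Also $\lambda=x^2+y-1>0$, since either $x,y\ge 1$ or $x<y\le-2$. By Lemma~\ref{Lem:local}, the adjacency matrix $C$ of the graph on $\Gamma_1(a)$ has $(C-\theta I)(C-\eta I)$ equal to a multiple of $J$. Comparing entries, an induced path on three vertices has $\mu_1$ common neighbours in $\Gamma$ and a triangle has $\lambda_1$, where
\begin{equation}
\label{Eqn:triple}
\mu_1=\lambda+\theta\eta=(e+1)(x-1),\qquad \lambda_1=\mu_1+\theta+\eta .
\end{equation}

So the graph on $\Gamma_1(a)\cap\Gamma_1(b)$ has $\lambda$ vertices and valency $\lambda_1$ if $b\in\Gamma_1(a)$, and it has $\mu$ vertices and valency $\mu_1$ if $b\in\Gamma_2(a)$. Choose one pair of each kind, and let $\nu_1$ and $\nu_2$ be the respective multiplicities of $\theta$ as a restricted eigenvalue. In a regular graph with $s\ge1$ vertices and valency $\kappa$, the sum of $(\xi-\eta)(\xi-\eta-w)$ over the restricted eigenvalues $\xi$ is
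$$ s\bigl(\kappa+\eta(\eta+w)\bigr)-(\kappa-\eta)(\kappa-\eta-w). $$
In our two graphs only $\xi=\theta$ contributes, by Lemma~\ref{Lem:common}. Using $x(x-1)=em$, we obtain
\begin{align*}
(n-w)(n-2w)\,\nu_1&=(e+1)m(2e^2+e+m-x)-\bigl(m+e(x-1)\bigr)\bigl(m+x(e-1)\bigr)\\
&=em(m+e^2+4e+2-3x),\\
(n-w)(n-2w)\,\nu_2&=e(e+1)x(x+1)=e(e+1)(em+2x).
\end{align*}
The difference of the right-hand sides is
$$ e\bigl(m^2+(2-3w)m-2(e+1)x\bigr)=e(n-w)(m-2x). $$
The factors $n-w$ and $n-2w$ are non-zero because $z\ge4$. Moreover $m-2x=2(y-w)-(n-2w)$ and $e(y-w)=w(w-1)$. Therefore
$$ \nu_1-\nu_2=\frac{e(m-2x)}{n-2w}=\frac{2w(w-1)}{n-2w}-e , $$
and $\nu_1$, $\nu_2$ and $e$ are integers.
\end{proof}

\section{Graphs of Latin type}
\label{Sec:Latin}

We now solve the conditions found in Section~\ref{Sec:counting}, pass from parameters to graphs, and look at some small cases.

\subsection{The main result}
\label{Subsec:main}

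\begin{theorem}
\label{Thm:main}
Let $\Gamma$ be a primitive triply regular graph of Latin type. Then $\Gamma$ or its complement has parameters
\begin{itemize}
\item[(i)] $L_2(n)$ with $n\ge 3$, or
\item[(ii)] $L_t(2t)$ or $NL_t(2t)$, where $t\ge2$ is a power of two, or
\item[(iii)] $NL_r(r^2+3r)$ with $r\ge 1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:conference} and complementation, we may assume $x<y$. By Proposition~\ref{Prop:N}, $z\ge4$ is an integer and $N$ is a non-zero multiple of $4$. We use repeatedly that an integer Laurent polynomial in $q^2$ which is invariant under $q\mapsto q^{-1}$ is an integer polynomial in $z=q^2+2+q^{-2}$.

\medskip\noindent
\textsf{Case 1}: $z=4$. Then $q=1$, $N=n$ and $y=x+1$, so $n=2g$. Also $d_j=\binom nj$. If an odd prime $p$ divided $n$, then $\binom{n-1}{p-1}\equiv1\pmod p$, whatever the sign of $n$. So
$$ \frac{d_p}{n}=\frac1p\binom{n-1}{p-1} $$
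would not be an integer, contrary to Proposition~\ref{Prop:N}. Hence $|n|$ is a power of two and (ii) holds.

\medskip\noindent
\textsf{Case 2}: $z\ge5$ and $8$ divides $N$. By (\ref{Eqn:N}),
$$ w=\frac{n}{[2]^2}=\frac{[4]}{[2]}\cdot\frac{[N/2]}{[4]}\cdot\frac{\an{N/2-1}}{[2]} . $$
The first factor is $z-2$. The other two are integers, because $N/2$ is a multiple of $4$ and $N/2-1$ is odd. So $z-2$ divides $w$. Since $n-2w=w(z-2)$, Proposition~\ref{Prop:two} says that $z-2$ divides $2(w-1)$. Thus $z-2$ divides $2$, and this case does not occur.

\medskip\noindent
\textsf{Case 3}: $z\ge5$ and $N=\pm4j$ with $j\ge3$ odd. For the moment, regard $q$ as an indeterminate. By the $q$-binomial theorem,
$$ 1+\sum_{s\ge1}d_sT^s=
\begin{cases}
(1+T)\displaystyle\prod_{|i|<2j}(1+q^{2i}T)&\text{if }N=4j,\\[3ex]
(1+T)\displaystyle\prod_{|i|\le2j}(1+q^{2i}T)^{-1}&\text{if }N=-4j.
\end{cases} $$
In particular, each $d_s$ is an integer polynomial in $z$. When $q^2$ is a primitive $j$-th root of unity $\zeta$, the right-hand side becomes $(1+T^j)^{\pm4}$, so that $d_1=0$ and $d_j=\pm4$. The polynomials $d_1$ and $d_j\mp4$ are therefore divisible, over $\ints$, by the minimal polynomial of $2+\zeta+\zeta^{-1}$, which is
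$$ \Psi(z)=\prod_{\substack{1\le i<j/2\\ \gcd(i,j)=1}}\left(z-2-2\cos\frac{2\pi i}{j}\right). $$

Return to the actual value of $z$. The integer $\Psi(z)$ divides $d_1=n$, and $n$ divides $d_j$ by Proposition~\ref{Prop:N}. Hence $\Psi(z)$ divides $4$. But every factor of $\Psi(z)$ exceeds $1$, and the factor with $i=(j-1)/2$ is
$$ z-2+2\cos(\pi/j)\ge4, $$
with equality only if $z=5$ and $j=3$. So these are the values of $z$ and $j$, and $\Psi(z)=4$ divides $n$. Since $n=5w$, the second number in (\ref{Eqn:old}) equals $(n-2)(n+3)/4$, which is not an integer. This case does not occur either.

\medskip\noindent
\textsf{Case 4}: $z\ge 5$ and $N=\pm4$. If $N=4$, then $x=1$ by (\ref{Eqn:N}), and (i) holds. If $N=-4$, then $y+1=-(z-3)$ and $n=1-[5]=-z(z-3)$. So the complement has the parameters in (iii), with $r=z-3$.
\end{proof}

\subsection{Classification up to quantum isomorphism}
\label{Subsec:quantum}

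Two graphs are \emph{quantum isomorphic} if their adjacency matrices are intertwined by a matrix of projections in a unital $C^*$-algebra whose rows and columns sum to the identity. We quote two facts from \cite{CM}. First, a triply regular symmetric association scheme with as many non-zero intersection numbers as non-zero Krein parameters is \emph{exactly triply regular}: its Deltas and its Wyes span the same space. The \emph{Delta-Wye parameters} are then the coefficients of the change of basis between the non-zero Deltas weighted by the $A_i$ and the non-zero Wyes weighted by the $E_i$. Second, corresponding graphs in two exactly triply regular schemes with equal Delta-Wye parameters are quantum isomorphic.

\begin{theorem}
\label{Thm:quantum}
Let $\Gamma$ be a primitive triply regular graph that is not a Smith graph. Then $\Gamma$ or its complement is a grid or is quantum isomorphic to $VO^{\pm}(2d,2)$ for some $d\ge 2$.
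\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:CGS}, $\Gamma$ has Latin type, so Theorem~\ref{Thm:main} applies. By formal self-duality, its Krein parameters equal its intersection numbers. In case (iii) this gives $q_{11}^1=\lambda=0$, which we have excluded. In case (i), the graph is a grid or the Shrikhande graph \cite{Shr}. The latter is not triply regular, since its neighbourhoods are hexagons.

In case (ii), $\Gamma$ or its complement has the parameters of some $VO^\pm(2d,2)$, and both schemes are exactly triply regular. Equation (\ref{Eqn:triple}) uses only Lemma~\ref{Lem:local}, so it applies to a graph and to its complement. Together with inclusion-exclusion, it expresses every number $|\Gamma_h(a)\cap\Gamma_i(b)\cap\Gamma_j(b')|$ in terms of $x$, $y$ and the relations among $a,b,b'$. These numbers and the matrix $P$ determine the Delta-Wye parameters, which therefore agree for the two schemes.
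\end{proof}

\begin{remark}
Quantum isomorphism cannot be replaced by isomorphism here. Brouwer, Ivanov and Klin \cite{BIK} constructed an infinite family of graphs with parameters $L_t(2t)$, $t$ a power of two, which are triply regular but do not have a rank three automorphism group; see \cite{PP}.
\end{remark}

\subsection{Examples of dimension counts}
\label{Subsec:examples}

Each of the following parameter sets satisfies the classical conditions (\ref{Eqn:old}). None belongs to a triply regular graph.

\begin{example}
For $L_{10}(26)$ we have $(v,k,\lambda,\mu)=(676,250,96,90)$ and $w=6$. Here $z=13/3$ is not an integer. So $N$ is not an integer, and one of the projections $f_j$ would have negative trace.
\end{example}

\begin{example}
For $L_{10}(20)$ we have $(v,k,\lambda,\mu)=(400,190,90,90)$, $w=5$, $z=4$ and $N=20$. All the predicted traces are non-negative, and the condition of Proposition~\ref{Prop:two} holds. However, the projection $f_5$ on functions of two vertices would have rank $\binom{20}{5}/20=3876/5$.
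\end{example}

\begin{example}
\label{Ex:900}
For $L_9(30)$ we have $(v,k,\lambda,\mu)=(900,261,84,72)$, $w=6$, $z=5$ and $N=8$. The numbers $d_j/n$ for odd $j$ are $1,29,29,1,0,0,\ldots$, so Proposition~\ref{Prop:N} raises no objection. The common neighbours of an edge would induce a $39$-regular graph on $84$ vertices with restricted eigenvalues in $\{21,3,-3\}$. Summing $\xi^2-9$ over these eigenvalues gives
$$ 432\,\nu_1=84\cdot30-(39^2-9)=1008, $$
so the eigenvalue $21$ would have multiplicity $7/3$.
\end{example}

\section{Discussion and open problems}
\label{Sec:problems}

We have used planar counts as feasibility conditions. The Delta-Wye identity made them computable, their signs produced the integer $N$, and their denominators restricted $N$ and $z$. After Theorem~\ref{Thm:main}, the parameter problem for primitive triply regular graphs lies entirely among the Smith graphs. In general a Smith graph has more independent Deltas than Wyes, so our reduction is not available there.

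The family $NL_r(r^2+3r)$ is an exception, since it has Latin type, but our conditions do not exclude any of its members. By Jaeger's correspondence \cite{jaegerSRG}, it is now the only possible source of new parameters for spin models on primitive strongly regular graphs. Does such a graph exist for some $r>2$?

Theorem~\ref{Thm:trace} applies Lemma~\ref{Lem:DY} at a varying vertex, and Lemma~\ref{Lem:common} needs two vertices at once. We do not know which parts of Theorem~\ref{Thm:main} survive if the subconstituents are strongly regular at only one vertex. The three examples above are natural test cases.

Finally, the operators of Section~\ref{Subsec:technical} make sense in any association scheme, and in an exactly triply regular scheme the trace of every word in them is determined by the Delta-Wye parameters. It would be interesting to work out the resulting conditions for distance-regular graphs of larger diameter that support a spin model.

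\begin{thebibliography}{99}

\bibitem{BIK} A.~E.~Brouwer, A.~V.~Ivanov and M.~H.~Klin, Some new strongly regular graphs, \emph{Combinatorica} 9 (1989), 339--344.

\bibitem{BVM} A.~E.~Brouwer and H.~Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{CGS} P.~J.~Cameron, J.-M.~Goethals and J.~J.~Seidel, Strongly regular graphs having strongly regular subconstituents, \emph{J.\ Algebra} 55 (1978), 257--280.

\bibitem{CamMac} P.~J.~Cameron and H.~D.~Macpherson, Rank three permutation groups with rank three subconstituents, \emph{J.\ Combin.\ Theory Ser.\ B} 39 (1985), 1--16.

\bibitem{CM} A.~Chan and W.~J.~Martin, Quantum isomorphism of graphs from association schemes, \emph{J.\ Combin.\ Theory Ser.\ B} 164 (2024), 340--363.

\bibitem{Edge} J.~R.~Edge, Classification of spin models for Yang--Baxter planar algebras, arXiv:1902.08984.

\bibitem{HS} I.~Heckenberger and A.~Sch\"uler, Symmetrizer and antisymmetrizer of the Birman--Wenzl--Murakami algebras, \emph{Lett.\ Math.\ Phys.} 50 (1999), 45--51.

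\bibitem{jaegerSRG} F.~Jaeger, Strongly regular graphs and spin models for the Kauffman polynomial, \emph{Geom.\ Dedicata} 44 (1992), 23--52.

\bibitem{jaeger} F.~Jaeger, On spin models, triply regular association schemes, and duality, \emph{J.\ Algebraic Combin.} 4 (1995), 103--144.

\bibitem{jones} V.~F.~R.~Jones, On knot invariants related to some statistical mechanical models, \emph{Pacific J.\ Math.} 137 (1989), 311--334.

\bibitem{jonesBax} V.~F.~R.~Jones, Baxterization, \emph{Internat.\ J.\ Modern Phys.\ B} 4 (1990), 701--713.

\bibitem{Liu} Z.~Liu, Yang--Baxter relation planar algebras, arXiv:1507.06030.

\bibitem{PP} C.~Pech and M.~Pech, On a family of highly regular graphs by Brouwer, Ivanov, and Klin, \emph{Discrete Math.} 342 (2019), 1361--1377.

\bibitem{SY} S.~Schmidt and M.~Yamashita, Quantum symmetry of $3$-transitive graphs, arXiv:2508.02562.

\bibitem{Shr} S.~S.~Shrikhande, The uniqueness of the $L_2$ association scheme, \emph{Ann.\ Math.\ Statist.} 30 (1959), 781--798.

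\bibitem{Wenzl} H.~Wenzl, Quantum groups and subfactors of type B, C, and D, \emph{Comm.\ Math.\ Phys.} 133 (1990), 383--432.

\end{thebibliography}

\end{document}
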